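\documentclass[11pt,twocolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\disc}{disc}

\newtheorem{definition}{Definition}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{exam}{Example}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\OO}{\mathcal{O}}

\begin{document}

\title{Fast-Decodable Asymmetric Space-Time Codes from a Root of the Quaternion $j$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A receiver with few antennas calls for space-time codes that have a high rate
and are still cheap to decode. Vehkalahti, Hollanti and Oggier showed that
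division algebras provide such codes for every even number $n$ of transmit
antennas. Their codes have the non-vanishing determinant (NVD) property, and the
exponent of the maximum-likelihood decoding complexity drops by $3n/2$. For two
receive antennas this is a reduction of 37.5\%.

In this paper, a short and elementary proof of that theorem is given, for all the
algebras and rates it covers. The code is generated by diagonal matrices and an
$(n/2)$th root of the quaternion $j$, and these visibly span all quaternionic
matrices. The lattice structure then follows from a dimension count, the NVD
property from the determinant of an integer matrix, and fast decodability from
the orthogonality of $1,i,j,ij$. No theory of central simple algebras is needed.
\end{abstract}

%*********************************************************************%
\section{Introduction}

The codewords of the Alamouti code \cite{Alam} are Hamiltonian quaternions, and
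for this reason its four real symbols can be decoded one at a time. Codes from
larger division algebras carry many more symbols and keep their determinants away
from zero, but in general their symbols have to be decoded jointly.

Vehkalahti, Hollanti and Oggier \cite{VHO} combined the two advantages by placing
a cyclic division algebra inside a matrix ring over the quaternions $\HH$. Their
main result, announced in the abstract and introduction of \cite{VHO} and reached
in its Section XI, is the following. For every even $n$ and every dimension rate
$2\le R_1\le n$, there is a fully diverse lattice code in $M_{n/2}(\HH)$ with the
NVD property whose maximum-likelihood (ML) decoding complexity over a real
alphabet $S$ is of order $|S|^{nR_1-3n/2}$. Moreover, every $\Q$-central cyclic
division algebra built on a CM field and a negative non-norm element yields such
codes. For multiple-input double-output (MIDO) codes one has $R_1=4$, and the
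exponent falls from $4n$ to $5n/2$.

Here we reprove this result, stated precisely as Theorem \ref{main}. The codes are
those of \cite{VHO}. The difference is that we build them inside $M_{n/2}(\HH)$
from the start and first show that they span this space. The other algebraic
properties then take a few lines each.

\subsection{Related work}

In \cite{VHO} (we use the numbering of the arXiv version), the quaternionic
embedding is obtained from the structure of $\A\otimes_\Q\R$ and a computation in
the Brauer group (Section V). It is made explicit by a second argument, which
permutes and rescales the left regular representation (Proposition 11.1). That an
order becomes a lattice with the NVD property is quoted from the literature
(Proposition 5.3). The examples are shown to be division algebras by a norm
criterion, and algebras of arbitrary even degree come from prescribing Hasse
invariants (Appendix). The later paper \cite{VL} also obtains its quaternionic NVD
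lattices through ramification at the infinite place. Other fast-decodable
constructions, several of which use blocks from a quaternion algebra, appear in
\cite{LO,MO,SR12}, and a survey is given in \cite{BH}.

The route of \cite{VHO} can be shortened with tools from symmetric space-time
coding, namely the inert-prime lemma of Kiran and Rajan \cite{KR} and the
cyclotomic constructions of Elia \emph{et al.} \cite{Elia}. One is then still left
with the conjugation of the regular representation, the linear independence of the
basis matrices over $\R$, the rationality of their determinants, and the
Wedderburn--Albert norm criterion. Below, one spanning argument and its
consequence for determinants replace the first three, and a divisibility argument
replaces the fourth.

Several of our ingredients are known. The use of a cyclotomic subfield with an
inert prime follows \cite{KR,Elia}. The divisibility argument is the classical one
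for division algebras over local fields, and the identity in Proposition \ref{nvd}
is a concrete case of the relation between the norm and the reduced norm; see
\cite{Reiner} for both. Lemma \ref{groups} is the Hurwitz--Radon criterion of
\cite{SR09,JR}. The idea of a basis that is half real and half purely imaginary is
from \cite{VHO}.

\subsection{Organization and contributions}

Section \ref{sec:stc} contains the definitions and the theorem. Decoding is
treated in Section \ref{sec:fd}, the embedding and the NVD property in Section
\ref{sec:embed}, and existence in Section \ref{sec:exist}, where the proof is
completed. Section \ref{sec:further} and the Appendix contain complements that the
proof does not use.

The paper contributes the following.
\begin{itemize}
\item A complete proof of the main theorem of \cite{VHO}. Beyond linear algebra
and the basic Galois theory of cyclotomic fields, it quotes only the Minkowski
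embedding and Dirichlet's theorem on primes.
\item Short derivations of the normalized minimum determinant formula and of the
extension to totally real centers.
\item A proof that, for $\Q$-central division algebras, splitting the symbols into
orthogonal groups cannot save more than $3n/2$ dimensions.
\end{itemize}
The discriminant minimization in \cite{VHO} is a separate result, which we neither
use nor revisit.

\subsection{Notations}
\begin{itemize}
\item $n=2m$ is the number of transmit antennas.
\item $x^*$ is the complex conjugate of $x$, and $X^\dagger$ is the Hermitian
conjugate of $X$.
\item $\langle X,X'\rangle=\Re\tr(XX'^\dagger)$ and $\|X\|^2=\langle X,X\rangle$.
\item $\HH=\C\oplus j\C$, where $j^2=-1$ and $zj=jz^*$.
\end{itemize}
Replacing each entry by its Alamouti block,
\begin{equation}\label{eq:alam}
z+jw\mapsto\begin{pmatrix}z&-w^*\\ w&z^*\end{pmatrix},
\end{equation}
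makes $M_m(\HH)$ a real subalgebra of $M_n(\C)$ of dimension $4m^2=n^2$.
Determinants, traces and Hermitian conjugates of its elements are always taken in
$M_n(\C)$.

%*********************************************************************%
\section{Lattice codes and cyclic algebras}\label{sec:stc}

\subsection{Definitions}

A \emph{lattice code} of rank $K$ is the $\Z$-span of matrices
$B_1,\ldots,B_K\in M_n(\C)$ that are linearly independent over $\R$. Its
\emph{dimension rate} is $R_1=K/n$. Its \emph{minimum determinant} is the infimum
of $|\det X|$ over its non-zero elements. When this is positive, the code has the
\emph{NVD property}. It is then also \emph{fully diverse}, meaning that
differences of distinct codewords are invertible.

The transmitter sends $X=\sum_l g_lB_l$ with the symbols $g_l$ in a finite real
alphabet $S$. The receiver knows the channel matrix $H$, observes a noisy version
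$Y$ of $HX$, and minimizes
\[
d(X)=\|Y-HX\|^2 .
\]
As in \cite{BHV,VHO}, the \emph{ML decoding complexity} is the number of values of
$d$ that must be computed to find a minimizer. Exhaustive search computes $|S|^K$
values. Our bounds hold for all $S$, $H$ and $Y$, and for any number of receive
antennas.

Let $E\subset\C$ be a cyclic extension of $\Q$ of degree $n$, let $\sigma$
generate $\Gal(E/\Q)$, and let $\gamma\in\Q\setminus\{0\}$. The \emph{cyclic
algebra} $\A=(E/\Q,\sigma,\gamma)$ is the $n^2$-dimensional $\Q$-algebra
$\bigoplus_{k=0}^{n-1}u^kE$ with the relations
\begin{equation}\label{eq:rel}
xu=u\sigma(x)\quad(x\in E),\qquad u^n=\gamma .
\end{equation}
An \emph{order} is a subring with $1$ that is the $\Z$-span of a $\Q$-basis of
$\A$.

\begin{definition}
We call $\A$ \emph{admissible} if it is a division algebra, $E\not\subset\R$, and
$\gamma<0$.
\end{definition}

These are the algebras of \cite[Section XI]{VHO}. Complex conjugation is then the
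unique element of order two in $\Gal(E/\Q)$, so that
\begin{equation}\label{eq:cm}
\sigma^m(x)=x^*\qquad(x\in E).
\end{equation}
We call a $\Q$-basis of $E$ \emph{split} if $m$ of its elements are real and the
other $m$ are purely imaginary. To obtain one, take a basis of $E\cap\R$ together
with its multiple by any $x-x^*\neq0$, $x\in E$.

\subsection{The main theorem}

\begin{thm}[\cite{VHO}]\label{main}
Let $n\ge2$ be even.
\begin{enumerate}
\item[(a)] There is an admissible algebra of degree $n$.
\item[(b)] Every admissible algebra $\A$ of degree $n$ has an explicit embedding
$\psi:\A\hookrightarrow M_{n/2}(\HH)$ that takes each $\Q$-basis of $\A$ to the
basis of a lattice code with the NVD property. The image of an order has minimum
determinant $1$.
\item[(c)] Let $w_1,\ldots,w_n$ be a $\Q$-basis of $E$ and let $2n\le K\le n^2$.
Choose any $K$ of the matrices $\psi(u^kw_l)$, $0\le k<n$, including all those
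with $k\in\{0,n/2\}$. They generate a fully diverse code of rank $K$ with the NVD
property and ML decoding complexity at most $2|S|^{K-n}$. If the basis is split,
the complexity is at most
\[
4|S|^{K-3n/2}.
\]
\end{enumerate}
\end{thm}

In the MIDO case, $n\ge4$ and $K=4n$. The exponent is then reduced by 25\% for an
arbitrary basis, such as an integral one, and by 37.5\% for a split basis.

%*********************************************************************%
\section{Fast decoding of diagonal quaternionic matrices}\label{sec:fd}

Two matrices $X,X'$ are \emph{mutually orthogonal} if $XX'^\dagger$ is
skew-Hermitian. The matrix $HXX'^\dagger H^\dagger$ is then skew-Hermitian too, so
$\langle HX,HX'\rangle=0$ for every $H$.

\begin{lemma}\label{groups}
Suppose that the basis of a code consists of $t$ groups of at most $s$ matrices
each, and of $K_0$ further matrices. If matrices from different groups are
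mutually orthogonal, the ML decoding complexity is at most $t|S|^{K_0+s}$.
\end{lemma}
\begin{IEEEproof}
Fix the $K_0$ further symbols, and let $Z$ be $Y$ minus their contribution. If
$X_r$ is the part of the codeword carried by the $r$th group, then
\[
d(X)=\|Z\|^2+\sum_{r=1}^t\bigl(\|HX_r\|^2-2\langle Z,HX_r\rangle\bigr).
\]
The best choice for one group therefore does not depend on the other groups.
Optimizing the groups in turn finds the minimum with at most $t|S|^s$ values of
$d$. We repeat this $|S|^{K_0}$ times and keep the best result.
\end{IEEEproof}

Let $\Delta\subset M_m(\HH)$ be the space of real diagonal matrices.

\begin{lemma}\label{four}
Matrices from two different spaces among $\Delta$, $i\Delta$, $j\Delta$,
$ij\Delta$ are mutually orthogonal.
\end{lemma}
\begin{IEEEproof}
Let $e\neq e'$ be in $\{1,i,j,ij\}$ and let $D,D'\in\Delta$. Then
$(eD)(e'D')^\dagger=\pm e''DD'$ with $e''\in\{i,j,ij\}$, and the blocks
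\eqref{eq:alam} of these three quaternions are skew-Hermitian.
\end{IEEEproof}

%*********************************************************************%
\section{Embedding cyclic algebras via a root of $j$}\label{sec:embed}

\subsection{The embedding}

Let $\A$ be admissible and put $\rho=\sqrt{|\gamma|}$. For $x\in E$, define in
$M_m(\HH)$
\[
D(x)=\diag\bigl(x,\sigma(x),\ldots,\sigma^{m-1}(x)\bigr),
\]
\[
U=\begin{pmatrix}0&\rho j\\ I_{m-1}&0\end{pmatrix},
\]
where $U=\rho j$ if $m=1$. Thus $U$ is a cyclic shift with $\rho j$ in the upper
right corner. In $m$ shifts every coordinate passes the corner once, so
\begin{equation}\label{eq:root}
U^m=\rho jI_m .
\end{equation}
We set
\begin{equation}\label{eq:psi}
\psi\Bigl(\sum_{k=0}^{n-1}u^kx_k\Bigr)=\sum_{k=0}^{n-1}U^kD(x_k).
\end{equation}

We need the Minkowski embedding \cite[Ch.~I, \S5]{Neu}: if a number field of
degree $2m$ has no real embeddings, and $\tau_1,\ldots,\tau_m$ represent its
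conjugate pairs of complex embeddings, then $x\mapsto(\tau_1(x),\ldots,\tau_m(x))$
takes a $\Q$-basis of the field to an $\R$-basis of $\C^m$.

\begin{proposition}\label{span}
The map $\psi$ is a $\Q$-algebra homomorphism, and it takes every $\Q$-basis of
$\A$ to an $\R$-basis of $M_m(\HH)$. In particular, it is injective.
\end{proposition}
\begin{IEEEproof}
The map $D$ is a homomorphism, so for the first claim we check \eqref{eq:rel}. By
\eqref{eq:root}, $U^n=-\rho^2I_m=\gamma I_m$. The equality $D(x)U=UD(\sigma(x))$ is
immediate away from the corner. In the corner it reads $xj=j\sigma^m(x)$, which
holds by \eqref{eq:cm}.

The real span $V$ of $\psi(\A)$ is therefore a subalgebra. By \eqref{eq:cm}, the
maps $1,\sigma,\ldots,\sigma^{m-1}$ represent the conjugate pairs of embeddings of
$E$, so $V$ contains all diagonal matrices with entries in $\C$. It contains
$jI_m$ by \eqref{eq:root}, and hence all diagonal matrices with entries in $\HH$.
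Multiplying these by $U^k$ gives all matrices supported on the $k$th cyclic
diagonal. Thus $V=M_m(\HH)$. The image of a $\Q$-basis is now a spanning family of
$n^2$ vectors in a real space of dimension $n^2$, so it is a basis.
\end{IEEEproof}

\subsection{The non-vanishing determinant}

\begin{proposition}\label{nvd}
If $L$ is the $\Z$-span of a $\Q$-basis of $\A$, then $\psi(L)$ has the NVD
property. If $L$ is an order, the minimum determinant is $1$.
\end{proposition}
\begin{IEEEproof}
Let $c\ge1$ be a common denominator of the structure constants of the basis, so
that $caL\subseteq L$ for all $a\in L$. Let $0\neq a\in L$ and put $X=\psi(ca)$.
This matrix is invertible because $\A$ is a division algebra.

We compute the determinant of the $\R$-linear map $W\mapsto XW$ on $M_m(\HH)$ in
two ways. In the basis given by Proposition \ref{span}, the map has an integer
matrix, so its determinant is a non-zero integer. On the other hand,
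\eqref{eq:alam} shows that $W$ is determined by its $m$ odd-numbered complex
columns, and that these are arbitrary vectors of $\C^n$. On each of them $X$ acts
with real determinant $|\det X|^2$. Hence $|\det X|^{2m}\ge1$, that is,
\[
|\det\psi(a)|\ge c^{-n}.
\]
For an order we may take $c=1$, and $a=1$ gives equality.
\end{IEEEproof}

%*********************************************************************%
\section{Codes for any even number of antennas}\label{sec:exist}

\subsection{Existence of admissible algebras}

Dirichlet's theorem \cite[Ch.~VII, \S5]{Neu} states that every residue class
coprime to its modulus contains a prime. As $n$ is even, $n+1$ is coprime to $2n$.
We can thus choose a prime $p\equiv n+1\pmod{2n}$, and then a prime $q$ that is a
primitive root modulo $p$. Put $\zeta=e^{2\pi i/p}$. The extension $\Q(\zeta)/\Q$
is cyclic of degree $p-1$, so it has a subfield $E$ that is cyclic of degree $n$
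over $\Q$. Let $\sigma$ generate $\Gal(E/\Q)$.

\begin{proposition}\label{exist}
The algebra $\A=(E/\Q,\sigma,-q)$ is admissible.
\end{proposition}
\begin{IEEEproof}
The group $\Gal(\Q(\zeta)/E)$ has odd order $(p-1)/n$, so it does not contain
complex conjugation. Hence $E\not\subset\R$.

The $p$th cyclotomic polynomial is irreducible modulo $q$, because $z\mapsto z^q$
permutes its roots transitively. So $\Z[\zeta]/q\Z[\zeta]$ is a field. The ring
$\OO=E\cap\Z[\zeta]$ is stable under $\sigma$, spans $E$ over $\Q$, and satisfies
$\OO\cap q\Z[\zeta]=q\OO$. Thus $\OO/q\OO$ has no zero divisors.

Consider the order $\Lambda=\bigoplus_{k=0}^{n-1}u^k\OO$. Since $u^n=-q$, the map
\[
\lambda:\Lambda\to\OO/q\OO,\qquad \sum_k u^kx_k\mapsto x_0+q\OO,
\]
is a ring homomorphism with kernel $u\Lambda=\Lambda u$. No non-zero element of
$\Lambda$ is divisible by all powers of $q$, hence none by all powers of $u$. Given
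non-zero $a,b\in\Lambda$, we can therefore write $a=u^ra'$ and $b=b'u^{r'}$ with
$a',b'\in\Lambda\setminus\ker\lambda$. Then $\lambda(a'b')\neq0$. As $u$ is
invertible in $\A$, we get $ab=u^ra'b'u^{r'}\neq0$.

Clearing denominators shows that $\A$ has no zero divisors. Being
finite-dimensional, it is a division algebra.
\end{IEEEproof}

\subsection{Proof of the main theorem}

\begin{IEEEproof}[Proof of Theorem \ref{main}]
Part (a) is Proposition \ref{exist}, and part (b) is Propositions \ref{span} and
\ref{nvd}. The codes in (c) are generated by subsets of a basis as in (b), so they
have rank $K$ and the NVD property.

For the complexity, \eqref{eq:root} gives
\begin{align*}
\psi(w_l)&=D(w_l)\in\Delta+i\Delta,\\
\psi(u^mw_l)&=\rho jD(w_l)\in j\Delta+ij\Delta .
\end{align*}
By Lemma \ref{four}, we may apply Lemma \ref{groups} with $t=2$, $s=n$ and
$K_0=K-2n$. This gives $2|S|^{K-n}$.

By \eqref{eq:cm}, $\sigma$ commutes with complex conjugation. Hence $D(w_l)$ lies
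in $\Delta$ when $w_l$ is real, and in $i\Delta$ when $w_l$ is purely imaginary.
For a split basis, each of the four spaces of Lemma \ref{four} thus receives $m$ of
the above $2n$ matrices. Lemma \ref{groups} with $t=4$ and $s=m$ gives
$4|S|^{K-3n/2}$.
\end{IEEEproof}

\begin{remark}
Ranks $K<2n$ are obtained by taking at most $\lceil K/4\rceil$ matrices from each
of the four groups. The NVD property is inherited, and the complexity is at most
$4|S|^{\lceil K/4\rceil}$.
\end{remark}

\begin{exam}
For $n=4$ we can take $p=5$ and $q=2$. Then $E=\Q(\zeta)$, $\rho=\sqrt2$, and the
codewords \eqref{eq:psi} are
\[
\begin{pmatrix}
x_0+\rho jx_2&-2\sigma(x_3)+\rho j\sigma(x_1)\\
x_1+\rho jx_3&\sigma(x_0)+\rho j\sigma(x_2)
\end{pmatrix}.
\]
The split basis $1$, $\zeta+\zeta^{-1}$, $\zeta-\zeta^{-1}$, $\zeta^2-\zeta^{-2}$
gives a $4\times2$ code of complexity at most $4|S|^{10}$. This code lies in
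$\psi(\Lambda)$ and contains the identity, so its minimum determinant is $1$. For
$n=6$, the choice $p=7$, $q=3$ gives the bounds $4|S|^{27}$ for $K=36$ and
$4|S|^{15}$ for $K=24$.
\end{exam}

%*********************************************************************%
\section{Further consequences and generalizations}\label{sec:further}

\subsection{Recovering the original code matrices}

The left regular representation sends $x\in E$ to
$\diag(x,\ldots,\sigma^{n-1}(x))$, and $u$ to the $(n\times n)$ cyclic shift with
$\gamma$ in the corner. List the coordinates in the order $0,m,1,m+1,\ldots$ and
conjugate by $\diag(1,\rho,\ldots,1,\rho)$. The two matrices become $D(x)$ and
$U$. So $\psi$ is exactly the map of \cite[Proposition 11.1]{VHO}.

Our proofs are unchanged if the non-zero entries of $U$ are multiplied by positive
numbers with product $1$. For $n=4$, giving both entries the same absolute value
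is the energy balancing of \cite[Section VIII-A]{VHO}.

\subsection{The normalized minimum determinant}

Let $B_1,\ldots,B_{n^2}$ be the image of a $\Z$-basis of an order $\Lambda$. The
discriminant of the order is $\disc\Lambda=\det(\tr(B_kB_l))$. Traces are real on
$M_m(\HH)$, so the Gram matrix of $\psi(\Lambda)$ is $(\tr(B_kB_l^\dagger))$. The
map $X\mapsto X^\dagger$ is an $\R$-linear involution of $M_m(\HH)$, so it has
determinant $\pm1$ in the basis $B_1,\ldots,B_{n^2}$. Hence $\psi(\Lambda)$ has
covolume $|\disc\Lambda|^{1/2}$. After scaling to covolume $1$, its minimum
determinant is $|\disc\Lambda|^{-1/(2n)}$, which is the formula of
\cite[Proposition 7.3]{VHO}.

\subsection{Totally real centers}

Let $F$ be a totally real field of degree $f$. Let $\A=(E/F,\sigma,\gamma)$ be a
cyclic division algebra of degree $n$, with $E$ totally complex and $\gamma$
totally negative. Extend the embeddings of $F$ to embeddings
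$\tau_1,\ldots,\tau_f$ of $E$. As in \eqref{eq:cm}, we have
$\tau_r(\sigma^m(x))=\tau_r(x)^*$. Define $\psi_r$ by \eqref{eq:psi}, with
diagonal entries $\tau_r(\sigma^k(x))$ and $\rho=\sqrt{|\tau_r(\gamma)|}$, and put
\[
\psi=\diag(\psi_1,\ldots,\psi_f):\A\to M_m(\HH)^f\subset M_{fn}(\C).
\]
The maps $\tau_r\sigma^k$, $0\le k<m$, represent the conjugate pairs of embeddings
of $E$. So $\psi(E)$ again spans all diagonal matrices with entries in $\C$, and
the proofs of Propositions \ref{span} and \ref{nvd} apply with $M_m(\HH)^f$ in
place of $M_m(\HH)$. Every order thus becomes a lattice of rank $fn^2$ with minimum
determinant $1$. A $\Q$-basis of $E$ made of eigenvectors of $\sigma^m$ gives four
groups of $fm$ matrices, and hence complexity at most $4|S|^{K-3fn/2}$ for
$2fn\le K\le fn^2$.

%*********************************************************************%
\section{Conclusions}

The fast-decodable codes of \cite{VHO} were derived from the identity
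$U^{n/2}=\rho jI$. It shows that the algebra spans $M_{n/2}(\HH)$, which gives the
lattice structure and the NVD property. It also places $2n$ of the basis matrices
on the quaternionic diagonal, which gives the reduction in complexity. Suitable
division algebras were obtained in every even degree from a choice of two primes.

%*********************************************************************%
\section*{Appendix}

We show that no other choice of $\Q$-central division algebra, embedding or basis
lets Lemma \ref{groups} give an exponent below $K-3n/2$. The earlier bound of
Berhuy, Markin and Sethuraman \cite{BMS}, which allows other centers, is
$\lceil K/4\rceil$.

Let $\A\subset M_n(\C)$ be a $\Q$-central division algebra of degree $n$ containing
$I_n$. We quote two results. First, $\A$ contains at most four non-zero matrices
that are pairwise mutually orthogonal \cite{BMS}. Second, the dimensions of a
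division subalgebra of $\A$ and of its centralizer have product $n^2$ (the double
centralizer theorem, \cite[\S12.7]{Pierce}). The normalization at the start of the
proof is also from \cite{BMS}.

\begin{proposition}
Suppose that the code of Lemma \ref{groups} lies in $\A$ and that its groups have
sizes $s_1\ge\cdots\ge s_t\ge1$. Then the number of dimensions saved,
$\nu=s_2+\cdots+s_t$, is at most $3n/2$.
\end{proposition}
\begin{IEEEproof}
We have $t\le4$ and may assume $t\ge2$. Let $V_r$ be the $\Q$-span of the $r$th
group. Left multiplication preserves mutual orthogonality, so we may assume
$I_n\in V_1$. The elements of $V_2,\ldots,V_t$ are then skew-Hermitian, elements of
two different ones among these spaces anticommute, and all of them lie in
\[
T=\{B\in\A\mid XB=BX^\dagger\text{ for all }X\in V_1\}.
\]
For $B,B'\in T$ with $B'\neq0$, the element $BB'^{-1}$ commutes with $V_1$, and so
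with the division subalgebra that $V_1$ generates. It follows that
$s_1\dim_\Q T\le n^2$, and also that $BB'^{-1}T\subseteq T$.

If $t\le3$, then $s_1\ge\nu/2$ and $\dim_\Q T\ge\nu$. Hence
$\nu\le\sqrt2\,n<3n/2$.

If $t=4$, pick non-zero $B_3\in V_3$ and $B_4\in V_4$. The space $V_2B_3^{-1}B_4$
lies in $T$. Its elements are products of three anticommuting skew-Hermitian
matrices, so they are Hermitian. This space therefore meets $V_2+V_3+V_4$ only in
$0$, and $\dim_\Q T\ge\nu+s_2\ge4\nu/3$. Together with $s_1\ge\nu/3$, this gives
$4\nu^2/9\le n^2$.
\end{IEEEproof}

%*********************************************************************%
\end{document}
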